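\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\dv}{\mathrm{div}_G}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[The discrete Schr\"odinger equation from one variation]{The discrete Schr\"odinger equation on a graph from one variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlinear Schr\"odinger equations; Optimal transport on graphs; Nelson's approach; Calculus of variations.}

\begin{abstract}
Chow, Li and Zhou showed that a critical point of Nelson's action on a finite graph has a potential velocity field and solves a discrete Schr\"odinger equation. We give a short proof of their theorem. We define the potential by integrating the Hamilton--Jacobi equation, fit its initial value by least squares, and add a multiple of the residual to the flux. The derivative of the action along this one variation is the squared norm of the residual, and both conclusions follow at once. The proof uses no Hodge decomposition, no inverse of a weighted Laplacian and no multiplier rule. We also include the converse and a direct proof of global well-posedness.
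\end{abstract}
\maketitle

\section{Introduction}
The nonlinear Schr\"odinger equation (NLS)
\[
hi\,\partial_t\Psi=-\frac{h^2}{2}\Delta\Psi+\mathbb V(x)\Psi+\Psi\int_{\R^d}\mathbb W(x,y)|\Psi(t,y)|^2dy
\]
turns, under the substitution $\Psi=\sqrt\rho\,e^{iS/h}$, into a continuity equation for $\rho$ coupled to a Hamilton--Jacobi equation for $S$ \cite{Madelung}. In Nelson's stochastic mechanics \cite{Nelson1,GM,Nelson2}, this pair describes the critical points of an action. The action is the kinetic term of optimal transport \cite{BB}, minus the potential energy and a multiple of the Fisher information.

Using discrete optimal transport \cite{CHLZ,Maas,Mielke}, Chow, Li and Zhou \cite{CLZ} carried this principle over to graphs. Let $G=(V,E,\omega)$ be a connected simple graph on $V=\{1,\dots,n\}$, $n\geq2$, with weights $\omega_{jl}=\omega_{lj}>0$. The set $E$ contains both orientations of each edge, and $N(j)$ is the set of neighbors of $j$. Fix $h>0$, a vector $\mathbb V\in\R^n$ and a real symmetric matrix $\mathbb W$. Their discrete NLS is
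\begin{equation}\label{GNLS}
\left\{
\begin{aligned}
&\frac{d\rho_j}{dt}+\sum_{l\in N(j)}\omega_{jl}(S_l-S_j)g_{jl}(\rho)=0\ ;\\
&\frac{dS_j}{dt}+\frac12\sum_{l\in N(j)}\omega_{jl}(S_j-S_l)^2\frac{\partial g_{jl}}{\partial\rho_j}+\frac{\partial\mathcal F}{\partial\rho_j}(\rho)=0\ .
\end{aligned}\right.
\end{equation}
Here $g_{jl}(\rho)=(\rho_j+\rho_l)/2$ and $\mathcal F=\frac{h^2}{8}\mathcal I+\mathcal V+\mathcal W$, where
\[
\mathcal I(\rho)=\frac12\sum_{(j,l)\in E}\omega_{jl}(\log\rho_j-\log\rho_l)^2g_{jl}(\rho)\ ,\quad
\mathcal V(\rho)=\mathbb V\cdot\rho\ ,\quad
\mathcal W(\rho)=\frac12\rho\cdot\mathbb W\rho\ .
\]

The main theorem of \cite{CLZ}, Theorem 3 there, makes two assertions about a critical point $(v,\rho)$ of the discrete action: the velocity $v$ is the gradient of a function $S$, and $(\rho,S)$ solves \eqref{GNLS} after a shift of $S$. The original proof finds $S$ first and then derives its equation. We reverse the order. The Hamilton--Jacobi equation serves as the definition of $S$, so that only the identity $v=\nabla_GS$ remains to be proved. A single explicit variation proves it.

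The ingredients are classical. The flux variable comes from Benamou and Brenier \cite{BB}, and is used on graphs in \cite{GLM}, among other places. Defining a costate by its differential equation is standard in optimal control \cite{Pontryagin}. Adjusting a constant of integration so that the residual becomes an admissible test function is the device behind the lemma of du Bois-Reymond \cite{dBR}. Our contribution is the proof obtained by combining them, which we have not found in the literature.

The paper is organized as follows. Section 2 compares the method with earlier ones, and Section 3 recalls the variational problem. Section 4 contains the theorem, its proof and its converse. In Section 5 we reprove the dynamical properties of \eqref{GNLS}, and in Section 6 we compute the variation in two examples. Nothing after Section 2 relies on a result of \cite{CLZ}.

\section{Why vary the flux?}
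The difficulty in the theorem is the constraint. A change of $v$ changes $\rho$, and usually moves the endpoint $\rho(1)$, which must stay fixed. We know of two earlier ways to handle this.

The first is to eliminate $v$. In \cite{CLZ}, a Hodge decomposition with weight $\rho(t)$ and a divergence-free variation show that $v$ is a gradient. A second variation moves $\rho$, and the new potential is recovered from the pseudo-inverse of a Laplacian with moving weights. This potential is differentiated in the parameter, its derivative is removed with the linearized continuity equation, and the fundamental lemma of the calculus of variations is applied. The later treatment in \cite{CLZ2}, written for continuous space, starts from a Lagrangian in $(\rho,\partial_t\rho)$ and differentiates the pseudo-inverse itself.

The second is to introduce $S$ as a Lagrange multiplier, as is done for related problems in \cite{CLiuZ,GLL}. That computation is short, but to prove the theorem with it one must also show that a multiplier exists and is differentiable in time. For minimizers of the kinetic action, a multiplier is obtained by convex duality in \cite{GLM}. For a time-discrete problem, it is obtained from the finite-dimensional multiplier theorem in \cite{CD}. Here the time is continuous, the action need not be convex, and all critical points are to be covered.

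In terms of the flux $m=\rho v$, the constraint is linear. Any perturbation of $m$ gives the perturbation of $\rho$ by one integration, and $\rho(1)$ is unchanged exactly when the divergence of the perturbation has time integral zero. These are $n$ linear conditions. The Hamilton--Jacobi equation leaves $n$ constants of integration free. When the constants are fitted by least squares, the normal equations are precisely these conditions for the residual $v-\nabla_GS$. So there is no constraint left to solve.

\section{Review of Nelson's approach on a graph}
Let $\mathcal P(G)$ be the set of probability vectors in $\R^n$, and $\mathcal P_o(G)$ the set of those with positive entries. A \emph{vector field} is a family $v=(v_{jl})_{(j,l)\in E}$ with $v_{lj}=-v_{jl}$. For $a\in\R^n$ and vector fields $v,w$, put
\begin{gather*}
(\nabla_Ga)_{jl}=\sqrt{\omega_{jl}}\,(a_j-a_l)\ ,\qquad
(\dv w)_j=-\sum_{l\in N(j)}\sqrt{\omega_{jl}}\,w_{jl}\ ,\\
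(\rho v)_{jl}=g_{jl}(\rho)v_{jl}\ ,\qquad
\langle v,w\rangle=\frac12\sum_{(j,l)\in E}v_{jl}w_{jl}\ ,\qquad
(v,w)_\rho=\langle v,\rho w\rangle\ .
\end{gather*}
Exchanging $j$ and $l$ in the terms that contain $a_l$ gives
\begin{equation}\label{sbp}
\langle\nabla_Ga,w\rangle=-a\cdot\dv w\ .
\end{equation}
The choice $a=\mathbf 1=(1,\dots,1)$ shows that the entries of a divergence sum to zero.

Fix $\rho^0,\rho^1\in\mathcal P_o(G)$. A pair $(v(t),\rho(t))$, smooth on $[0,1]$, is \emph{admissible} if $\rho(t)\in\mathcal P_o(G)$ for all $t$ and
\begin{equation}\label{CE}
\frac{d\rho}{dt}+\dv(\rho v)=0\ ,\qquad\rho(0)=\rho^0\ ,\qquad\rho(1)=\rho^1\ .
\end{equation}
Since $v$ determines $\rho$, the discrete Nelson action is written
\[
\mathcal J(v)=\int_0^1\Big\{\frac12(v,v)_\rho-\mathcal F(\rho)\Big\}dt\ .
\]
As in \cite{CLZ}, an admissible pair is a \emph{critical point} if $\mathcal J(\tilde v)-\mathcal J(v)=o(\|\tilde v-v\|)$ over admissible pairs $(\tilde v,\tilde\rho)$. The norm is not specified in \cite{CLZ}; the reader may take the $L^2$ norm or any $C^k$ norm on $[0,1]$. If $(v^\epsilon,\rho^\epsilon)$ are admissible pairs, smooth in $(\epsilon,t)$ and equal to $(v,\rho)$ at $\epsilon=0$, then $\|v^\epsilon-v\|=O(\epsilon)$ in each of these norms. A critical point therefore satisfies
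\begin{equation}\label{crit}
\frac{d}{d\epsilon}\mathcal J(v^\epsilon)\Big|_{\epsilon=0}=0\ .
\end{equation}
This is the only property of critical points that we use.

Finally, \eqref{GNLS} is the Hamiltonian system
\begin{equation}\label{ham}
\frac{d\rho}{dt}=\frac{\partial\mathcal H}{\partial S}\ ,\qquad
\frac{dS}{dt}=-\frac{\partial\mathcal H}{\partial\rho}\ ,\qquad
\mathcal H(\rho,S)=\frac12(\nabla_GS,\nabla_GS)_\rho+\mathcal F(\rho)\ ,
\end{equation}
and its first equation reads $\frac{d\rho}{dt}+\dv(\rho\nabla_GS)=0$.

\section{Derivation of the Schr\"odinger equation}
\begin{theorem}[Critical point of Nelson's approach, {\cite[Theorem 3]{CLZ}}]\label{main}
Let $(v(t),\rho(t))$ be a critical point of $\mathcal J$. Then:
\begin{itemize}
\item[(a)] There is a function $S(t)\in\R^n$ with $v(t)=\nabla_GS(t)$ for all $t\in[0,1]$.
\item[(b)] For every such $S(t)$, there is a scalar function $C(t)$ such that $\rho(t)$ and $\bar S(t)=S(t)-C(t)\mathbf 1$ solve \eqref{GNLS}.
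\end{itemize}
\end{theorem}

\begin{remark}
The arXiv version of \cite{CLZ} prints $S_j-S_l$ for $S_l-S_j$ in the first line of \eqref{GNLS}. This is a misprint. The constraint \eqref{CE} and the Hamiltonian form \eqref{ham}, both stated there, require the sign used here, which is also the sign in \cite{CDZ}. Connectedness of $G$ is used in the proof in \cite{CLZ}, and (b) is false without it.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1, the potential.} Along the given pair, consider the equation
\begin{equation}\label{HJ}
\frac{d\bar S_j}{dt}=-\frac12\sum_{l\in N(j)}v_{jl}^2\frac{\partial g_{jl}}{\partial\rho_j}-\frac{\partial\mathcal F}{\partial\rho_j}(\rho)\ ,\qquad j\in V\ .
\end{equation}
Its right side is a known smooth function of $t$, so it determines $\bar S$ up to a constant vector $a\in\R^n$. Choose this vector to minimize
\[
\int_0^1\langle w,w\rangle\,dt\ ,\qquad\text{where}\quad w:=v-\nabla_G\bar S\ .
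\]
This is a linear least squares problem in $n$ unknowns, so it has a solution. Its normal equations say that $\int_0^1\langle\nabla_Ga,w\rangle\,dt=0$ for all $a\in\R^n$. By \eqref{sbp}, the function
\[
\sigma(t):=-\int_0^t\dv w(s)\,ds
\]
therefore vanishes at $t=1$ as well as at $t=0$.

\emph{Step 2, the variation.} Add $\epsilon w$ to the flux:
\[
\rho^\epsilon:=\rho+\epsilon\sigma\ ,\qquad
v^\epsilon_{jl}:=\frac{g_{jl}(\rho)v_{jl}+\epsilon w_{jl}}{g_{jl}(\rho^\epsilon)}\ .
\]
The entries of $\sigma$ sum to zero, so $\rho^\epsilon(t)\in\mathcal P_o(G)$ on $[0,1]$ for small $|\epsilon|$. Since $\rho^\epsilon v^\epsilon=\rho v+\epsilon w$, the pair $(v^\epsilon,\rho^\epsilon)$ satisfies \eqref{CE}. Its action is
\[
\mathcal J(v^\epsilon)=\int_0^1\Big\{\frac14\sum_{(j,l)\in E}\frac{(g_{jl}(\rho)v_{jl}+\epsilon w_{jl})^2}{g_{jl}(\rho+\epsilon\sigma)}-\mathcal F(\rho+\epsilon\sigma)\Big\}dt\ .
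\]
We differentiate at $\epsilon=0$, noting that each edge occurs twice in the sum. Then we use \eqref{HJ}, integration by parts, and \eqref{sbp}:
\begin{align*}
0=\frac{d}{d\epsilon}\mathcal J(v^\epsilon)\Big|_{\epsilon=0}
&=\int_0^1\Big\{\langle v,w\rangle-\sum_{j=1}^n\sigma_j\Big(\frac12\sum_{l\in N(j)}v_{jl}^2\frac{\partial g_{jl}}{\partial\rho_j}+\frac{\partial\mathcal F}{\partial\rho_j}\Big)\Big\}dt\\
&=\int_0^1\Big\{\langle v,w\rangle+\sigma\cdot\frac{d\bar S}{dt}\Big\}dt\\
&=\int_0^1\big\{\langle v,w\rangle+\bar S\cdot\dv w\big\}dt
=\int_0^1\langle w,w\rangle\,dt\ .
\end{align*}
Hence $w\equiv0$, that is, $v=\nabla_G\bar S$. This proves (a), and it turns \eqref{CE} and \eqref{HJ} into the two equations of \eqref{GNLS}. If also $v=\nabla_GS$, then $S(t)-\bar S(t)$ has zero gradient, and equals $C(t)\mathbf 1$ because $G$ is connected. This proves (b).
\end{proof}

\begin{remark}
The formulas for $g_{jl}$ and $\mathcal F$ were never used. The same proof applies to any smooth $\mathcal F$ and any smooth positive symmetric weight $g_{jl}=g(\rho_j,\rho_l)$, such as the logarithmic mean.
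\end{remark}

The following converse is not needed for Theorem \ref{main}. Together with the proof above, it shows that all the norms allowed in Section 3 give the same critical points, namely the admissible pairs that satisfy \eqref{crit}. The argument is the usual verification by completing the square; see \cite{GLM,FXZ} for versions on graphs.

\begin{proposition}
Let $(\rho,S)$ solve \eqref{GNLS} on $[0,1]$ with $\rho(t)\in\mathcal P_o(G)$, $\rho(0)=\rho^0$ and $\rho(1)=\rho^1$. Put $v=\nabla_GS$. Then, over admissible pairs $(\tilde v,\tilde\rho)$,
\[
\mathcal J(\tilde v)-\mathcal J(v)=O(\|\tilde v-v\|_{L^2}^2)\qquad\text{as }\ \|\tilde v-v\|_{L^2}\to0\ .
\]
\end{proposition}
\begin{proof}
By \eqref{sbp}, \eqref{CE} and \eqref{ham}, we have $\frac{d}{dt}(S\cdot\tilde\rho)=(v,\tilde v)_{\tilde\rho}-\partial_\rho\mathcal H(\rho,S)\cdot\tilde\rho$. With $u=\tilde v-v$, this gives
\[
\mathcal J(\tilde v)=S(1)\cdot\rho^1-S(0)\cdot\rho^0+\int_0^1\Big\{\frac12(u,u)_{\tilde\rho}-\mathcal H(\tilde\rho,S)+\partial_\rho\mathcal H(\rho,S)\cdot\tilde\rho\Big\}dt\ .
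\]
Subtract the same identity for $(v,\rho)$, and let $\eta=\tilde\rho-\rho$. By Taylor's formula, the remaining integrand is $O(|u|^2+|\eta|^2)$ when $\sup_t|\eta|$ is small. Since $g_{jl}$ is linear,
\[
\frac{d\eta}{dt}=-\dv(\eta v)-\dv(\tilde\rho u)\ ,\qquad\eta(0)=0\ .
\]
As $0<g_{jl}(\tilde\rho)\leq1$, Gronwall's inequality gives $\sup_t|\eta|=O(\|u\|_{L^2})$.
\end{proof}

\section{Dynamical properties}
For completeness we also prove the theorem of \cite[Section 5]{CLZ} on the initial value problem. As there, the proof rests on conservation of energy. We replace the contradiction and semicontinuity argument at the boundary by an explicit inequality on each edge. For the logarithmic mean, explicit lower bounds on the density are given in \cite{CDZ}.

Write $\Psi_j=\sqrt{\rho_j}\,e^{iS_j/h}$ and $\log\Psi_j=\frac12\log\rho_j+iS_j/h$. The energy of the wave function is
\[
\mathcal E(\Psi):=\frac{h^2}{4}\sum_{(j,l)\in E}\omega_{jl}|\log\Psi_j-\log\Psi_l|^2g_{jl}(\rho)+\mathcal V(\rho)+\mathcal W(\rho)=\mathcal H(\rho,S)\ .
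\]
System \eqref{GNLS} depends on the real phases $S_j$, and not only on their classes modulo $2\pi h$. A choice of phases is therefore part of the initial condition.

\begin{theorem}\label{dyn}
For every $\rho^0\in\mathcal P_o(G)$ and $S^0\in\R^n$, system \eqref{GNLS} has a unique solution with initial value $(\rho^0,S^0)$. It exists for all $t\in\R$, and $\rho(t)$ stays in a compact subset of $\mathcal P_o(G)$. Moreover:
\begin{itemize}
\item[(i)] The mass is conserved: $\sum_j|\Psi_j(t)|^2=1$.
\item[(ii)] The energy is conserved: $\mathcal E(\Psi(t))=\mathcal E(\Psi(0))$.
\item[(iii)] The wave function with initial value $(\rho^0,-S^0)$ is $\overline{\Psi(-t)}$. In particular, $\Psi(t)=\overline{\Psi(-t)}$ if $S^0=0$.
\item[(iv)] Replacing $\mathbb V$ by $\mathbb V+\alpha\mathbf 1$, $\alpha\in\R$, replaces $\Psi(t)$ by $\Psi(t)e^{-i\alpha t/h}$.
\item[(v)] If $\sqrt{\rho^*}e^{-i\nu t/h}$ is a solution, with $\rho^*\in\mathcal P_o(G)$ and $S=-\nu t\mathbf 1$, then $\rho^*$ is a critical point of $\rho\mapsto\mathcal E(\sqrt\rho)$ on $\mathcal P_o(G)$, and $\nu=\mathcal E(\sqrt{\rho^*})+\mathcal W(\rho^*)$.
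\end{itemize}
\end{theorem}

\begin{remark}
We have corrected four slips in the arXiv statement of \cite{CLZ}: the weights $\omega_{jl}$ in $\mathcal E$, the initial value in (iii), the sign of the phase in (iv), and the factor $1/h$ in (v).
\end{remark}

\begin{proof}
The vector field of \eqref{GNLS} is smooth on $(0,\infty)^n\times\R^n$, so there is a unique maximal solution. It satisfies (i) because the entries of a divergence sum to zero, and (ii) because of \eqref{ham}. Hence
\begin{equation}\label{bound}
\frac12(\nabla_GS,\nabla_GS)_\rho+\frac{h^2}{8}\mathcal I(\rho)\leq M:=\mathcal H(\rho^0,S^0)-\min_{\mathcal P(G)}(\mathcal V+\mathcal W)\ .
\end{equation}
For each edge, $\mathcal I(\rho)\geq\frac12\omega_{jl}\rho_j(\log\rho_j-\log\rho_l)^2$. With $\kappa=\frac4h\sqrt{M/\min_E\omega}$, it follows that
\[
\rho_l\geq\varphi(\rho_j)\quad\text{for all }(j,l)\in E\ ,\qquad\varphi(r):=re^{-\kappa/\sqrt r}\ .
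\]
The function $\varphi$ is increasing, and $0<\varphi(r)\leq r$. At each time some node has mass at least $1/n$, and every node is within $n-1$ edges of it. So all $\rho_l(t)$ are at least the $(n-1)$-fold iterate of $\varphi$ at $1/n$, a positive constant. Now \eqref{bound} bounds $\nabla_GS$, and \eqref{GNLS} bounds $dS/dt$. On bounded time intervals the solution thus stays in a compact subset of $(0,\infty)^n\times\R^n$, so it is global.

For (iii) and (iv), substitute $(\rho(-t),-S(-t))$ and $(\rho,S-\alpha t\mathbf 1)$ into the respective systems, and use uniqueness. In (v), we have $\mathcal E(\sqrt\rho)=\mathcal F(\rho)$, and the second equation of \eqref{GNLS} reads $\partial_\rho\mathcal F(\rho^*)=\nu\mathbf 1$. So the derivative of $\mathcal F$ vanishes along the simplex. Since $\mathcal I$ and $\mathcal V$ are homogeneous of degree one and $\mathcal W$ of degree two, Euler's identity gives $\nu=\rho^*\cdot\partial_\rho\mathcal F(\rho^*)=\mathcal F(\rho^*)+\mathcal W(\rho^*)$.
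\end{proof}

\section{Examples}
The construction in the proof of Theorem \ref{main} applies to every admissible pair, critical or not. The two examples below show how it replaces both variations of \cite{CLZ}. In each, the weights equal $1$, $\mathbb W=0$, and $\rho(t)$ is the uniform distribution, at which $\mathcal I$ and its derivative vanish.

\begin{example}[Circulation on a triangle]
Let $\mathbb V=0$ and $v_{12}=v_{23}=v_{31}=1$. This field is not a gradient. Equation \eqref{HJ} gives $\bar S=a-\frac t2\mathbf 1$. Since $\dv v=0$, least squares gives $w=v$ and $\sigma=0$. The variation leaves the density fixed, and $v^\epsilon=(1+3\epsilon)v$. Thus $\mathcal J(v^\epsilon)=\frac12(1+3\epsilon)^2$, whose derivative at $0$ is $3=\langle w,w\rangle$.
\end{example}

\begin{example}[A force on two points]
Let $\mathbb V=(1,0)$ and $v=0$. This field is a gradient, but \eqref{GNLS} fails. Equation \eqref{HJ} gives $\bar S_1-\bar S_2=c-t$, and least squares gives $c=\frac12$. So $w_{12}=t-\frac12$ and $\sigma_1=-\sigma_2=\frac12(t^2-t)$. This time the density moves, and $\mathcal J(v^\epsilon)=-\frac12+\frac{\epsilon}{12}+O(\epsilon^2)$. The derivative at $0$ is $\frac1{12}=\int_0^1\langle w,w\rangle\,dt$.
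\end{example}

\section{Conclusions}
To every admissible pair we have attached a residual $w$ and a variation along which the derivative of Nelson's action is $\int_0^1\langle w,w\rangle\,dt$. At a critical point the residual must vanish, and its vanishing is the discrete NLS. The derivation needs only finite-dimensional least squares and integration by parts, and it does not depend on the choice of the edge mean or of the potential energy.

\end{document}
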